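\documentclass[number,1p]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newproof{pf}{Proof}

\begin{document}
\title{On cocycle conjugacy of $E_0$-semigroups induced by rank one
boundary weight doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jankowski proved that two rank one unital $q$-pure maps on matrix algebras,
paired with the same pure unbounded boundary weight, induce cocycle conjugate
$E_0$-semigroups exactly when the maps are unitarily conjugate. We give a short
proof which needs no generalized boundary representations and no theory of
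subordinates or hyper maximal corners. A cocycle conjugacy joins the two
$CP$-flows into a single flow, and a matrix on which this flow is norm
continuous supplies the required unitary. The argument applies to all states
and all normalized unbounded boundary weights.
\end{abstract}
\maketitle

\section{Introduction}

All Hilbert spaces in this paper are separable, inner products $(\ ,\ )$ are
linear in the second variable, and $\xi\eta^*$ is the operator
$\zeta\mapsto(\eta,\zeta)\xi$.

\begin{defn}
An \emph{$E_0$-semigroup} is a weakly continuous semigroup
$\{\theta_t\}_{t\ge0}$ of normal unital $*$-endomorphisms of $B(\HH)$ with
$\theta_0=\id$. Two $E_0$-semigroups $\theta,\theta'$ are \emph{cocycle
conjugate} if their Hilbert spaces can be identified so that
$\theta'_t(A)=Z_t\theta_t(A)Z_t^*$, where $\{Z_t\}$ is a strongly continuous
family of unitaries with $Z_{s+t}=Z_s\theta_s(Z_t)$. They are
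\emph{conjugate} if one can take $Z_t=I$.
\end{defn}

A \emph{unit} of $\theta$ is a strongly continuous semigroup $\{v_t\}$ of
bounded operators with $\theta_t(A)v_t=v_tA$ for all $A$. We say that $\theta$
is of \emph{type II$_0$} if it has exactly one unit up to factors $e^{ct}$ and
does not consist of automorphisms. Arveson classified the $E_0$-semigroups that
are generated by their units \cite{arv89}, whereas Tsirelson found uncountably
many cocycle conjugacy classes of type II \cite{tsi}. Powers showed that every
$E_0$-semigroup with a unit comes, up to cocycle conjugacy, from a $CP$-flow
through Bhat's dilation theorem \cite{bhat,pow1,pow2}.

In \cite{jan1}, Jankowski built $CP$-flows from \emph{boundary weight doubles}
$(\phi,\nu)$, where $\phi$ is a unital $q$-positive map on $M_n(\C)$ and $\nu$ is
a normalized unbounded boundary weight. His main classification result,
Theorem 5.4 of \cite{jan1}, concerns rank one unital $q$-pure maps $\phi_1$ on
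$M_n(\C)$ and $\phi_2$ on $M_k(\C)$, and a weight $\nu$ given by a single vector.
It says that $(\phi_1,\nu)$ and $(\phi_2,\nu)$ induce cocycle conjugate
$E_0$-semigroups if and only if $n=k$ and $\phi_2=(\phi_1)_W$ for a unitary $W$,
where
$$\phi_W(M)=W^*\phi(WMW^*)W.$$
A $q$-positive map is in particular completely positive, so each $\phi_i$ has
the form $M\mapsto\rho_i(M)I$ for a state $\rho_i$. This is the only consequence
of $q$-purity that we will need.

The theorem was extended to all states in \cite{jan2}. Jankowski and Markiewicz
proved the ``if'' direction directly, with conjugacy in place of cocycle
conjugacy \cite[Section 5]{jm}, and wider classes of flows were classified in
\cite{jmp1,jmp2}. The proofs of the ``only if'' direction in \cite{jan1,jan2}
rest on Powers' generalized boundary representations, his index formula, and his
theorem on hyper maximal flow corners \cite[Theorems 4.49 and 4.56]{pow1}. They
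go on to show that a corner of the boundary weight map is unbounded, extract a
corner of norm one, and analyze it through a parametrization of all corners.

Our purpose is to prove the theorem without this machinery (Theorem
\ref{main}). We quote only what is needed to define the semigroups, namely
Powers' construction for $n=1$ and Bhat's theorem, together with the basic
properties of product systems. The weight enters through one norm estimate
(Lemma \ref{flow}). That estimate gives uniqueness of the unit (Lemma
\ref{units}), so a cocycle conjugacy joins the two flows into one. It also shows
that the joined flow is norm continuous on a nonzero off-diagonal matrix
(Proposition \ref{join}). A positivity argument shows that this matrix
intertwines the two states (Lemma \ref{matrix}).

Several ingredients are borrowed. The joined flow is a flow corner in the sense
of Powers, an adaptation of Connes' $2\times2$ matrix trick, and the first half
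of Lemma \ref{stable} is the shape of Powers' resolvent formula. Taking a limit
at the boundary goes back to \cite[Lemma 5.3]{jan1} and to the boundary
expectations of \cite{jmp1}; we use norm continuity in their place. Lemma
\ref{minimal} is a form of the known description of the product system of a
minimal dilation \cite{bhat,bs,bm}, and the lifting of units to the dilation is
standard \cite{arv97}. Lemma \ref{matrix} is complementary slackness for the
semidefinite program that computes the fidelity of two states \cite{wat}. We
prove all of these in the form needed.

\section{Background}

\subsection{$CP$-flows}
Let $H=\C^n\otimes L^2(0,\infty)$. For every $n$ we write $U_t$ for the right
shift on $H$, and put $P_t=I-U_tU_t^*$ and $S_t(A)=U_tAU_t^*$. Let $\Lambda$ be
multiplication by $e^{-x}$ and let $\Delta=I-\Lambda$. A \emph{unital $CP$-flow
over $\C^n$} is a weakly continuous semigroup $\alpha$ of normal unital
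completely positive maps on $B(H)$ with $\alpha_t(A)U_t=U_tA$ for all $A$ and
$t$. This relation and its adjoint show that $\alpha_t(A)$ commutes with $P_t$
and that
$$N_t(A):=\alpha_t(A)-S_t(A)=P_t\alpha_t(A)P_t .$$
Thus $N_t$ is completely positive and $N_t(I)=P_t$.

For $\lambda\ge1$ define the resolvents
$$R_\lambda(A)=\int_0^\infty e^{-\lambda t}\alpha_t(A)\,dt,\qquad
\Gamma_\lambda(A)=\int_0^\infty e^{-\lambda t}S_t(A)\,dt .$$
The map $R_1$ determines the generator of $\alpha$, and hence $\alpha$. Since
$\alpha_t(R_\lambda A)=e^{\lambda t}\int_t^\infty e^{-\lambda s}\alpha_s(A)\,ds$,
and similarly for $S$, we have
\begin{equation}\label{cont}
\|\alpha_t(R_\lambda A)-R_\lambda A\|\to0,\qquad
\|S_t(\Gamma_\lambda A)-\Gamma_\lambda A\|\to0\qquad(t\to0).
\end{equation}
Direct integration gives
\begin{equation}\label{gamma}
I-\Lambda^\lambda=\lambda\Gamma_\lambda(I)
=\Gamma_1\big(I+(\lambda-1)\Lambda^\lambda\big).
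\end{equation}
In particular, $0\le\Gamma_\lambda(A)\le\|A\|\Gamma_1(I)=\|A\|\Delta$ for $A\ge0$.

\subsection{Boundary weight doubles}
A \emph{normalized boundary weight} is a linear functional $\nu$ on
$\Delta^{1/2}B(L^2(0,\infty))\Delta^{1/2}$ of the form
$$\nu(\Delta^{1/2}A\Delta^{1/2})=\sum_j(f_j,Af_j),\qquad\sum_j\|f_j\|^2=1 .$$
If $\nu$ is unbounded for the operator norm, then
$\sum_j\int_0^\infty|f_j(x)|^2(1-e^{-x})^{-1}dx=\infty$, since otherwise
$\nu=\sum_j(\Delta^{-1/2}f_j,\,\cdot\,\Delta^{-1/2}f_j)$ would be bounded.
Monotone convergence then gives
\begin{equation}\label{unb}
\nu(I-\Lambda^\lambda)\to\infty\qquad(\lambda\to\infty).
\end{equation}

The flow \emph{induced by $(\phi,\nu)$} is the unital $CP$-flow over $\C^n$ with
\begin{equation}\label{res}
R_1(M\otimes C)=M\otimes\Gamma_1(C)+\nu(\Gamma_1(C))\,\phi(M)\otimes\Lambda
\end{equation}
for $M\in M_n(\C)$ and $C\in B(L^2(0,\infty))$. This is the definition in
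\cite{jan1}, with the boundary weight map substituted into the resolvent formula.
Powers proved that such a flow exists for $n=1$ and $\phi=\id$
\cite[Theorem 3.3]{pow2}. We call it $\alpha^\nu$ and put
$N^\nu_t=\alpha^\nu_t-S_t$.

\subsection{Dilations and product systems}\label{dil}
By Bhat's theorem \cite{bhat,arvbook}, a unital $CP$-flow $\alpha$ has a
\emph{minimal dilation} $\alpha^d$, unique up to conjugacy. This is an
$E_0$-semigroup on $B(\HH)$ for some $\HH\supseteq H$ with the following
properties. If $p$ is the projection onto $H$ and $B(H)$ is identified with
$pB(\HH)p$, then
$$\alpha^d_t(p)\ge p,\qquad p\,\alpha^d_t(A)\,p=\alpha_t(pAp)\quad(A\in B(\HH)),$$
and no proper closed subspace of $\HH$ containing $H$ is invariant under all the
algebras $\alpha^d_t(B(H))$. The $E_0$-semigroup induced by a double is the
minimal dilation of its flow.

For $t>0$ let $E_t=\{x\in B(\HH):\alpha^d_t(A)x=xA\text{ for all }A\}$. We use
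the following standard facts \cite[Chapter 2]{arvbook}. The formula
$x^*y=(x,y)I$ makes $E_t$ a Hilbert space, multiplication identifies
$E_s\otimes E_t$ with $E_{s+t}$, and $\alpha^d_t(A)=\sum_je_jAe_j^*$ for every
orthonormal basis $\{e_j\}$ of $E_t$.

For $x\in E_t$ put $T(x)=pxp\in B(H)$. Since $pxp=p\alpha^d_t(p)x=px$, we have
$T(xy)=T(x)T(y)$. The shift extends to a unit $u$ of $\alpha^d$ by
$$u_tA\xi=\alpha^d_t(A)U_t\xi\qquad(A\in B(\HH),\ \xi\in H).$$
Indeed, two vectors of the form on the right have inner product
$(U_t\xi,\alpha_t(pA^*A'p)U_t\xi')=(A\xi,A'\xi')$. So $u_t$ is a well-defined
isometry, and the formula shows that $u$ is a strongly continuous semigroup with
$u_t\in E_t$ and $u_tp=U_t$. Hence
\begin{equation}\label{shift}
T(u_t)=U_t,\qquad U_t^*T(x)=(u_t,x)I\qquad(x\in E_t).
\end{equation}
We always index a basis of $E_t$ from $0$ and take $e_0=u_t$, so that
\begin{equation}\label{kraus}
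\alpha_t(A)=\sum_{j\ge0}T(e_j)AT(e_j)^*,\qquad
N_t(A)=\sum_{j\ge1}T(e_j)AT(e_j)^* .
\end{equation}

\section{Norm continuity at the boundary}

\begin{defn}
A unital $CP$-flow $\alpha$ over $\C^n$ is \emph{singular} if
$\|N_t(\Delta)\|\to0$ as $t\to0$. A matrix $B\in M_n(\C)$ is \emph{stable} for
$\alpha$ if $\|\alpha_t(B\otimes I)-B\otimes I\|\to0$ as $t\to0$.
\end{defn}

\begin{lem}\label{flow}
Let $\phi(M)=\rho(M)I$ for a state $\rho$ on $M_n(\C)$, and let $\nu$ be a
normalized unbounded boundary weight. Then $(\phi,\nu)$ induces the flow
\begin{equation}\label{explicit}
\alpha_t=\id\otimes S_t+\phi\otimes N^\nu_t,
\end{equation}
and this flow is singular.
\end{lem}

\begin{pf}
The maps \eqref{explicit} are normal, unital, completely positive and weakly
continuous in $t$, and they satisfy $\alpha_t(A)U_t=U_tA$. They form a semigroup
because $\alpha_t=(\id-\phi)\otimes S_t+\phi\otimes\alpha^\nu_t$ and
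$\phi^2=\phi$. Integrating gives \eqref{res}.

As $N_t(\Delta)=I\otimes N^\nu_t(\Delta)$, it suffices to prove singularity for
$n=1$. Put $c=\nu(I-\Lambda^\lambda)$ and $Y=I-\Lambda^\lambda-c\Delta$. By
\eqref{gamma}, $Y=\Gamma_1(A)$ for some $A$. Since $\nu(Y)=0$, formula
\eqref{res} gives $Y=R_1(A)$ as well. Thus $\|N_t(Y)\|\to0$ by \eqref{cont}, and
$$c\,\limsup_{t\to0}\|N_t(\Delta)\|\le\|I-\Lambda^\lambda\|\le1 .$$
Now let $\lambda\to\infty$ and use \eqref{unb}. \qed
\end{pf}

The next lemma will be our source of stable matrices.

\begin{lem}\label{stable}
Let $\alpha$ be a singular flow over $\C^n$, let $X\in B(H)$ and let
$\lambda\ge1$. Then
$$\int_0^\infty e^{-\lambda t}N_t(X)\,dt=B\otimes\Lambda^\lambda$$
for a stable matrix $B$.
\end{lem}

\begin{pf}
Call the integral $Y$. The operator $N_t(X)=P_t\alpha_t(X)P_t$ commutes with
every $P_s$. This is clear for $s\ge t$, and for $s<t$ it holds because
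$\alpha_t(X)$ is in the range of $\alpha_s$. So $Y$ is multiplication by a
bounded matrix-valued function $y$. Next, $U_s^*N_t(X)U_s$ equals $N_{t-s}(X)$
for $t\ge s$ and $0$ for $t<s$. Hence $U_s^*YU_s=e^{-\lambda s}Y$, that is,
$y(x+s)=e^{-\lambda s}y(x)$ a.e.\ for each $s$. It follows that
$e^{\lambda x}y(x)$ is a.e.\ equal to a constant $B$.

By \eqref{gamma},
$$B\otimes I=R_\lambda(X)+\Gamma_\lambda(\lambda B\otimes I-X).$$
By \eqref{cont}, $\alpha$ is norm continuous at $t=0$ on the range of
$R_\lambda$. It is so on the range of $\Gamma_\lambda$ too, because $S$ is, and
$0\le N_t(\Gamma_\lambda A)\le\|A\|N_t(\Delta)$ for $A\ge0$. Therefore $B$ is
stable. \qed
\end{pf}

\section{Comparison of singular flows}

We keep the notation of Section \ref{dil}. Minimality of the dilation will be
used in the following form.

\begin{lem}\label{minimal}
Let $G_t\subseteq E_t$ be closed subspaces such that $G_sG_t\subseteq G_{s+t}$
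and $T(G_t^\perp)=\{0\}$ for all $s,t>0$. Then $G_t=E_t$ for all $t>0$.
\end{lem}

\begin{pf}
Let $q_t=\sum gg^*$, summed over an orthonormal basis of $G_t$. This projection
commutes with the range of $\alpha^d_t$. We have $q_t\ge p$, since $px=T(x)=0$
for $x\in G_t^\perp$, and
$q_s\alpha^d_s(q_t)=\sum (gg')(gg')^*\le q_{s+t}$. So the projections
$q_{s,t}=\alpha^d_s(q_{t-s})$, $0\le s<t$, satisfy
$$q_{s,t}\ge\alpha^d_s(p)\ge p,\qquad q_{s,t}\ge q_{s,r}\,q_{r,t}\quad(s<r<t).$$
Let $\mathcal M\supseteq H$ be the space of vectors fixed by every $q_{s,t}$, and
take $\zeta\in\mathcal M$, $A\in B(H)$ and $r\ge0$. Then $q_{s,t}$ fixes
$\alpha^d_r(A)\zeta$. For $r\ge t$ the reason is that $q_{s,t}$ commutes with
$\alpha^d_r(A)$, and for $r\le s$ it is that $q_{s,t}\ge\alpha^d_r(p)$. For
$s<r<t$, apply these two cases to $q_{s,r}$ and $q_{r,t}$. Minimality now gives
$\mathcal M=\HH$, so $q_t=I$. \qed
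\end{pf}

\begin{lem}\label{units}
If $\alpha$ is singular, then every unit of $\alpha^d$ has the form
$v_t=e^{ct}u_t$ with $c\in\C$.
\end{lem}

\begin{pf}
The functions $(u_t,v_t)$ and $(v_t,v_t)$ are continuous and multiplicative and
tend to $1$ at $0$, so they are exponentials. After rescaling $v$ we may write
$v_t=u_t+w_t$, with $w_t\perp u_t$ and $\|w_t\|^2=e^{\kappa t}-1$.

For $\xi\in H$ we have $\|N_t(\xi\xi^*)\|\to0$. Indeed,
$\xi\xi^*\le\|\eta\|^2\Delta$ when $\xi=\Delta^{1/2}\eta$, such vectors are
dense, and each $N_t$ is a contraction. Consider the strongly continuous
semigroup $V_t=T(v_t)=U_t+T(w_t)$. The two summands have orthogonal ranges by
\eqref{shift}. Using \eqref{kraus} for a basis that contains a multiple of $w_t$
(if $w_t\neq0$), we get
$$\|V_t\xi\|^2-\|\xi\|^2=\|T(w_t)\xi\|^2
\le(e^{\kappa t}-1)\,\|N_t(\xi\xi^*)\|=o(t).$$
Replacing $\xi$ by $V_s\xi$, we see that the continuous function
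$s\mapsto\|V_s\xi\|^2$ has right derivative zero everywhere. It is therefore
constant, and so $T(w_t)=0$ for all $t$. Lemma \ref{minimal} now applies to
$G_t=\{x:(v_t,x)=(u_t,x)\}=\{w_t\}^\perp$ and gives $w_t=0$. \qed
\end{pf}

For an $n\times k$ matrix $B$, put
$\tilde B=\left(\begin{smallmatrix}0&B\\0&0\end{smallmatrix}\right)\in M_{n+k}(\C)$.

\begin{prop}\label{join}
Let $\alpha$ and $\beta$ be singular flows over $\C^n$ and $\C^k$ whose minimal
dilations are cocycle conjugate. Then there is a unital $CP$-flow $\Theta$ over
$\C^{n+k}$ with $\Theta_t(A_1\oplus A_2)=\alpha_t(A_1)\oplus\beta_t(A_2)$, such
that no nonzero vector of $\C^k$ is annihilated by every element of the linear
space
$$\BB=\{B\in M_{n\times k}(\C):\tilde B\text{ is stable for }\Theta\}.$$
\end{prop}

\begin{pf}
Let $\alpha$ and $\beta$ act on $B(H_1)$ and $B(H_2)$. Realize both dilations on
one space $\HH$, with $\beta^d_t(A)=Z_t\alpha^d_t(A)Z_t^*$, and let $p_i$ be the
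projection onto $H_i$. Let $E_t$ and $u_t$ refer to $\alpha$, and $E'_t$ and
$u'_t$ to $\beta$. The maps $x\mapsto Z_tx$ are unitaries from $E_t$ onto $E'_t$,
and they respect products by the cocycle identity. So $Z_t^*u'_t$ is an isometric
unit of $\alpha^d$. By Lemma \ref{units}, after multiplying $Z_t$ by a character
$e^{iat}$ we have $u'_t=Z_tu_t$.

For $x\in E_t$ put $T_1(x)=p_1xp_1$ and $T_2(x)=p_2Z_txp_2$, and let
$T(x)=T_1(x)\oplus T_2(x)$ act on the external direct sum
$H_1\oplus H_2=\C^{n+k}\otimes L^2(0,\infty)$. Then $T$ is multiplicative and
satisfies \eqref{shift}. Define
$$\Theta_t(A)=\sum_{j\ge0}T(e_j)AT(e_j)^* .$$
This map acts blockwise. On the diagonal it is $\alpha_t\oplus\beta_t$, and on
$X\in B(H_2,H_1)$ it is $p_1\alpha^d_t(X)Z_t^*p_2$. Hence it is unital,
independent of the basis, and weakly continuous in $t$. Multiplicativity of $T$
gives the semigroup law, and \eqref{shift} gives $\Theta_t(A)U_t=U_tA$. So
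$\Theta$ is a unital $CP$-flow, and it is singular because $\alpha$ and $\beta$
are. Write $N_t=\Theta_t-S_t$.

Suppose that $\BB g=\{0\}$ for a unit vector $g\in\C^k$. The projection
$Q=gg^*\otimes I$ on $H_2$ commutes with the shift. For $X\in B(H_2,H_1)$, Lemma
\ref{stable} shows that the Laplace transform of $t\mapsto N_t(X)Q$ vanishes on
$[1,\infty)$. Therefore $N_t(X)Q=0$ for all $t$. The closed subspaces
$$G_t=\{x\in E_t:\ QT_2(x)=(u_t,x)\,QU_t\}$$
satisfy $G_sG_t\subseteq G_{s+t}$. By its definition, $G_t$ is the orthogonal
complement of the vectors
$$z=\sum_{j\ge1}(T_2(e_j)\eta,Q\xi)\,e_j\qquad(\xi,\eta\in H_2).$$
For such a $z$ and any $\zeta\in H_1$,
$$T_1(z)\zeta=\sum_{j\ge1}T_1(e_j)\,\zeta\eta^*\,T_2(e_j)^*Q\xi
=N_t(\zeta\eta^*)Q\xi=0 .$$
Lemma \ref{minimal}, applied to $\alpha$, gives $G_t=E_t$. Thus $QT_2(e_j)=0$ for
$j\ge1$, and $QP_t=\sum_{j\ge1}QT_2(e_j)T_2(e_j)^*=0$. This is false for $t>0$.
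\qed
\end{pf}

\section{$E_0$-semigroups obtained from states}

Let $\rho_1$ and $\rho_2$ be states on $M_n(\C)$ and $M_k(\C)$. Write
$\rho_i(M)=\tr(D_iM)$ and $\phi_i(M)=\rho_i(M)I$.

\begin{lem}\label{matrix}
Let $\omega$ be a positive functional on $M_{n+k}(\C)$ with
$\omega(M_1\oplus M_2)=\rho_1(M_1)+\rho_2(M_2)$. If $B$ is an $n\times k$
contraction with $\omega(\tilde B)=1$, then $D_1B=BD_2$, and $B$ maps $\ran D_2$
isometrically onto $\ran D_1$.
\end{lem}

\begin{pf}
The density matrix of $\omega$ and the matrix $I-\tilde B-\tilde B^*$ are
positive, and their product has trace $2-1-1=0$. So the product itself is zero:
$$\begin{pmatrix}D_1&C\\C^*&D_2\end{pmatrix}
\begin{pmatrix}I&-B\\-B^*&I\end{pmatrix}=0 .$$
The off-diagonal entries give $C=D_1B=BD_2$. The diagonal entries then give
$D_1=CB^*=BD_2B^*$ and $D_2=B^*C=B^*BD_2$. The lemma follows. \qed
\end{pf}

We can now prove the main result. Theorem 5.4 of \cite{jan1} is the case in which
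the $\phi_i$ are $q$-pure and $\nu_1=\nu_2$ is given by a single vector.

\begin{thm}\label{main}
Let $\nu_1$ and $\nu_2$ be normalized unbounded boundary weights, and let
$\alpha^d$ and $\beta^d$ be the $E_0$-semigroups induced by $(\phi_1,\nu_1)$ and
$(\phi_2,\nu_2)$.
\begin{enumerate}
\item If $\alpha^d$ and $\beta^d$ are cocycle conjugate, then $n=k$ and
$\phi_2=(\phi_1)_W$ for some unitary $W\in M_n(\C)$.
\item If $\nu_1=\nu_2$, $n=k$ and $\phi_2=(\phi_1)_W$ for a unitary $W$, then
$\alpha^d$ and $\beta^d$ are conjugate, and hence cocycle conjugate.
\end{enumerate}
\end{thm}

\begin{pf}
Under the hypotheses of the second statement, \eqref{explicit} shows that
$W\otimes I$ conjugates one flow to the other. Their minimal dilations are then
conjugate by the uniqueness in Bhat's theorem.

For the first statement, both flows are singular by Lemma \ref{flow}, so
Proposition \ref{join} provides $\Theta$ and $\BB\ne\{0\}$. Take any $B\in\BB$ of
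norm one, and unit vectors $f\in\C^n$ and $g\in\C^k$ with $(f,Bg)=1$. Define
positive functionals on $M_{n+k}(\C)$ by
$$\omega_t(M)=\big(\xi_t,\Theta_t(M\otimes I)\xi_t\big),\qquad
\xi_t=(f\oplus g)\otimes t^{-1/2}1_{(0,t)} .$$
Since $P_t\xi_t=\xi_t$, formula \eqref{explicit} gives
$\omega_t(M_1\oplus M_2)=\rho_1(M_1)+\rho_2(M_2)$; in particular
$\|\omega_t\|=2$. Stability gives $\omega_t(\tilde B)\to(f,Bg)=1$ as $t\to0$. We
may thus apply Lemma \ref{matrix} to a cluster point of $\omega_t$. It shows that
$B$ restricts to a unitary from $\ran D_2$ onto $\ran D_1$ which intertwines
$D_2$ with $D_1$. For faithful states this unitary is the required $W$.

In general we must still show that $n=k$. By what we have just proved, every
nonzero element of $\BB$ maps $\ran D_2$ bijectively onto $\ran D_1$. Given
$B'\in\BB$, choose $c\in\C$ such that $B'-cB$ is not injective on $\ran D_2$;
then $B'=cB$. So $\BB=\C B$, and Proposition \ref{join} says that $B$ is
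injective. Hence $k\le n$, and $n=k$ by symmetry. Extend $B|_{\ran D_2}$ to a
unitary $W$ carrying $\ker D_2$ onto $\ker D_1$. Then $D_2=W^*D_1W$, which means
that $\phi_2=(\phi_1)_W$. \qed
\end{pf}

\begin{cor}
Fix $n>1$ and a normalized unbounded boundary weight $\nu$. The faithful states
on $M_n(\C)$, paired with $\nu$, induce uncountably many mutually non-cocycle
conjugate $E_0$-semigroups of type II$_0$. None of them is cocycle conjugate to
one induced by a state on $M_k(\C)$ with $k\ne n$ and any normalized unbounded
boundary weight.
\end{cor}

\begin{pf}
Each of these semigroups has only one unit up to scaling, by Lemmas \ref{flow}
and \ref{units}. It does not consist of automorphisms, since $N_t(I)=P_t\ne0$ and
\eqref{kraus} force $\dim E_t>1$. The remaining claims follow from Theorem
\ref{main}, as there are uncountably many possible eigenvalue lists. \qed
\end{pf}

\end{document}
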